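# Generic extinction of solutions of semilinear parabolic equations with strong absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe how nonnegative solutions of $u_t-\Delta u+a(x)u^q=0$, $0<q<1$, vanish in dimension $N\ge2$, without symmetry assumptions. For every solution we find the asymptotic profile at each interior extinction point where $a>0$. For every initial datum and almost every potential there is at most one such point, and near it the support is asymptotically a ball of radius $\big(\frac{4q}{1-q}(T-t)|\ln(T-t)|\big)^{1/2}$. For the periodic and Cauchy problems with positive potential, extinction at a single point with this profile holds for an open dense set of pairs $(a,u_0)$. If $a$ is constant in these problems, the extinction set of every spatially nonconstant solution has dimension at most $N-1$. The proofs use the convexity of $u^{1-q}$ with respect to the data, and a lower bound for its Hessian which holds across the free boundary.

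## 1. Introduction

Let $N\ge2$, $0<q<1$, and let $\Omega$ be a smooth bounded domain of $\mathbb R^N$ or a flat torus. We study the final stage of nonnegative solutions of

$$
\begin{cases}
u_t-\Delta u+a(x)u^q=0&\text{in }\Omega\times(0,\infty),\\
\partial u/\partial\mathbf n=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 .
\end{cases}\tag{1.1}
$$

On a torus there is no boundary condition. If $\min a>0$, a spatially constant supersolution shows that the extinction time $T=\inf\{t:u(\cdot,t)\equiv0\}$ is finite. If $a$ has zeros, $T$ may be infinite. Kondratiev and Véron [KV] and Belaud, Helffer and Véron [BHV] derived conditions for $T<\infty$ from ground states of Schrödinger operators. Belaud and Shishkov obtained the following Dini condition, and treated higher order equations in [BS2].

**Proposition 1.1** ([BS1]). *Let $0\in\Omega$ and $a(x)\ge d_0\exp(-\omega(|x|)/|x|^2)$ with $d_0>0$. Suppose that $\omega$ is bounded, continuous and nondecreasing, vanishes exactly at $0$, and satisfies $r\omega'(r)\le(2-\delta)\omega(r)$ near $0$ for some $\delta\in(0,2)$. If $\int_0\omega(r)\,dr/r<\infty$, then $T<\infty$.*

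Criteria of this kind say whether $u$ vanishes, but not where or in what shape. We call $x_0\in\overline\Omega$ an *extinction point* if $T<\infty$ and $u(x_i,t_i)>0$ along a sequence $(x_i,t_i)\to(x_0,T)$. Such points were studied by Friedman and Herrero [FH]. In one dimension, Chen, Matano and Mimura [CMM] proved that they are finite in number, and Herrero and Velázquez [HV1, HV2] found the profiles. Put

$$
d(t)=\Big(\frac{4q}{1-q}(T-t)|\ln(T-t)|\Big)^{1/2},\qquad
\mathcal U(\xi,t)=\frac{u(x_0+d(t)\xi,t)}{\big((1-q)a(x_0)(T-t)\big)^{1/(1-q)}} .
$$

**Proposition 1.2** ([HV2]). *Consider the Cauchy problem on the line with $a\equiv1$. Let $u_0\ge0$ be continuous and even, with a single maximum at $x_0=0$, and tend to zero at infinity. Then $\mathcal U(\xi,t)\to(1-\xi^2)_+^{1/(1-q)}$ as $t\to T$, and the support is an interval of half-length $(1+o(1))d(t)$.*

In several dimensions there is a regularity theory for the free boundary, see [CW]. We know of no description of the extinction profile of a general solution, and of no result saying which behaviour is typical. For the analogous blow-up problem, Herrero and Velázquez [HV3] identified the typical behaviour in one dimension. Extinction has an additional difficulty: the solution has a free boundary, which may be singular and may change topology, and the linearized equation is singular on it.

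We call an extinction point $x_0$ *ordinary* if $x_0\in\Omega$ and $a(x_0)>0$. An ordinary point is *round* if $\mathcal U(\xi,t)\to(1-|\xi|^2)_+^{1/(1-q)}$ locally uniformly as $t\to T$, and $x_0$ has a neighbourhood $\mathcal O$ such that

$$
B_{(1-\varepsilon)d(t)}(x_0)\subset\{x\in\mathcal O:u(x,t)>0\}\subset B_{(1+\varepsilon)d(t)}(x_0)
$$

for every $\varepsilon>0$ and all $t<T$ close enough to $T$. We make the following assumptions.

- $(A_1)$ $a\in C^\infty(\overline\Omega)$ and $a\ge0$.
- $(A_2)$ $u_0\in C(\overline\Omega)$, $u_0\ge0$ and $u_0\not\equiv0$.
- $(A_3)$ The functions $g_1,g_2,\ldots\in C^\infty(\overline\Omega)$ span a dense subspace of $C(\overline\Omega)$, $g_1$ is a positive constant, $\sum\|g_i\|_\infty<1$, and $\sum\|g_i\|_{C^k}<\infty$ for every $k$.

For $\alpha\in(-1,1)^{\mathbb N}$ put $g_\alpha=\sum\alpha_ig_i$. "Almost every $\alpha$" refers to the product of the normalized Lebesgue measures. The main theorem is the following.

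**Theorem 1.1.** *Let $a_*$, $u_*$ and $(g_i)$ satisfy $(A_1)$, $(A_2)$ and $(A_3)$.*

*(i) Let $a=a_*(1-g_\alpha)$ and $u_0=u_*$. For almost every $\alpha$, the solution of (1.1) has at most one ordinary extinction point, and such a point is round.*

*(ii) Let $u_*>0$ on $\overline\Omega$, $a=a_*$ and $u_0=u_*(1+g_\alpha)^{1/(1-q)}$. The same conclusion holds for almost every $\alpha$ for which $u$ is nonincreasing in $t$.*

On the way we obtain the profile of every solution.

**Theorem 1.2.** *Assume $(A_1)$ and $(A_2)$, and let $x_0$ be an ordinary extinction point. There is an orthogonal projection $P$ of $\mathbb R^N$, possibly zero, such that*

$$
\mathcal U(\xi,t)\to(1-|P\xi|^2)_+^{1/(1-q)}\quad\text{locally uniformly as }t\to T .
$$

*The point $x_0$ is round if and only if $P=I$.*

On a torus with $a>0$ all extinction points are ordinary, and more can be said.

**Theorem 1.3.** *Let $\Omega$ be a torus, and consider pairs $(a,u_0)$ satisfying $(A_1)$, $(A_2)$ and $a>0$.*

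*(a) The pairs for which $u$ has exactly one extinction point, and this point is round, form an open set in the topology of $C^2\times C$. For each $u_0$, the corresponding potentials are dense in $C^\infty$. For each $a$, the corresponding data are $C^\infty$-dense among the smooth positive $u_0$ with $\Delta u_0<au_0^q$.*

*(b) If $a$ is constant and $u_0$ is not, the extinction set is contained in countably many Lipschitz hypersurfaces. In particular, its Hausdorff dimension is at most $N-1$.*

**Remark 1.1.** These results cover the Cauchy problem with $\inf a>0$ and compactly supported $u_0$. Indeed, comparison with the stationary supersolutions $c|x-x_1|^{2/(1-q)}$ confines the support to a fixed ball, so $u$ solves (1.1) on a large torus. The bound $N-1$ is attained on a torus by solutions of one variable.

**Remark 1.2.** Theorem 1.1(i) applies to all smooth potentials of Proposition 1.1, and the perturbation preserves that class. We do not describe extinction at zeros of $a$ or on $\partial\Omega$. For a fixed potential, genericity with respect to $u_0$ is proved only for solutions which decrease in time, because we have backward uniqueness across the free boundary only in that case.

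The idea of the proof is that the data which are extinct at a given time form a convex set. Almost every boundary point of a planar convex set is touched from inside by a parabola. We show that a second ordinary extinction point, or a direction in $\ker P$, prevents this.

Several ingredients have precedents. The use of differentiability of convex functions to obtain generic uniqueness goes back to Mazur. The Hessian bound is in the spirit of [AB] and [C], and its consequence, Lemma 2.4, is an analogue of the blow-up estimates of [MZ]. The spectral expansion follows [FK, FL, V1], and the passage to the scale $d(t)$ follows the scheme of [HV1]. Stability and the dimension bound have blow-up counterparts in [FMZ] and [V2].

## 2. Proof of the main result

We write $\gamma=q/(1-q)$ and denote positive constants by $c,C$.

**Definition 2.1.** By the solution of (1.1) we mean its unique bounded nonnegative weak solution. We associate with it

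$$
w=\frac{u^{1-q}}{1-q},\qquad D=\{(x,t)\in\overline\Omega\times(0,\infty):u(x,t)>0\}.
$$

The solution is continuous, is of class $C^{2,1}$ for $t>0$, and obeys the comparison principle. In $D$,

$$
w_t=\Delta w+\gamma\frac{|\nabla w|^2}{w}-a.\tag{2.1}
$$

A positive function satisfying (2.1) with the sign $\ge$ corresponds to a supersolution of the equation for $u$.

Let $u^\varepsilon$ solve $u_t-\Delta u+a(u^q-\varepsilon^q)=0$ with the same boundary condition and datum $u_0+\varepsilon$. By comparison,

$$
\varepsilon\le u^\varepsilon\le\|u_0\|_\infty+\varepsilon,\qquad 0\le u^\varepsilon-u\le\varepsilon+\|a\|_\infty\varepsilon^qt .
$$

The corresponding $w^\varepsilon$ is smooth for $t>0$, is at least $b=\varepsilon^{1-q}/(1-q)$, and satisfies

$$
w_t=\Delta w+\gamma\frac{|\nabla w|^2}{w}-a\,\theta(w),\qquad\theta(w)=1-(b/w)^\gamma .\tag{2.2}
$$

**Lemma 2.1.** *The value $w(x,t)$ is a convex function of the pair $(a,w_0)$, where $w_0=w(\cdot,0)$. It is nonincreasing in $a$ and nondecreasing in $w_0$. Any two solutions satisfy*

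$$
|w-\tilde w|\le\|w_0-\tilde w_0\|_\infty+t\|a-\tilde a\|_\infty .
$$

*Proof.* Each $w^\varepsilon$ is a positive supersolution of (2.1). The function $(p,w)\mapsto|p|^2/w$ is convex and is nonincreasing in $w>0$. Hence a convex combination of two such supersolutions is a supersolution for the combined potential. Likewise $w^\varepsilon+\|w_0-\tilde w_0\|_\infty+t\|a-\tilde a\|_\infty$ is a supersolution for $\tilde a$. Apply the comparison principle and let $\varepsilon\to0$. Monotonicity also follows from comparison. ∎

From now on $\tau=T-t$ and $s=\ln(1/\tau)$. In the next lemma $T$ is any positive time, and the inequalities for derivatives hold in the sense of distributions.

**Lemma 2.2.** *Let $B_{5R}\subset\Omega$ be a ball. Then $w_t\ge-C$ in $B_{3R}\times(T/2,\infty)$. If $u(\cdot,T)\equiv0$, then in $B_{2R}$, for $0<\tau\le\min(T/2,1/4)$,*

$$
D^2w\ge-\frac Cs\,I,\qquad w_t\ge-a-\frac Cs,\qquad w\le\tau\Big(a+\frac Cs\Big).\tag{2.3}
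$$

*The constants depend only on $N,q,R$, a lower bound for $T$, and upper bounds for $\|a\|_{C^2}$ and $\|u_0\|_\infty$.*

*Proof.* We work with $w=w^\varepsilon$. Fix a unit vector $\nu$ and put $\lambda=-w_{\nu\nu}$. Differentiating (2.2) twice gives

$$
\lambda_t-\Delta\lambda-\frac{2\gamma}{w}\nabla w\cdot\nabla\lambda+\gamma\frac{|\nabla w|^2}{w^2}\lambda
=-\frac{2\gamma}{w}\Big|\nabla w_\nu-\frac{w_\nu}{w}\nabla w\Big|^2+(a\theta(w))_{\nu\nu}.
$$

Suppose that $\lambda>0$. The $\nu$-component of the vector on the right is $-\lambda-w_\nu^2/w$, so its length is at least $\lambda$. We have $0\le\theta\le1$, $\theta'>0$ and $\theta'^2\le-\theta''$. Since $a\ge0$, we also have $a_\nu^2\le Ca$ in $B_{4R}$. Therefore

$$
(a\theta)_{\nu\nu}=a_{\nu\nu}\theta-a\theta'\lambda+2a_\nu\theta'w_\nu+a\theta''w_\nu^2\le C,
$$

and the whole right-hand side is at most $C-2\gamma\lambda^2/w$.

Let $0\le\eta\le1$ be a smooth cutoff supported in $B_{4R}$, and put $\mu=\eta^2\lambda$. At a positive spatial maximum of $\mu$ we have $\nabla\lambda=-2\lambda\nabla\eta/\eta$ and $\eta^2\Delta\lambda\le C\lambda$. The singular drift is absorbed by the zero order term:

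$$
-4\gamma\eta\lambda\frac{\nabla w\cdot\nabla\eta}{w}-\gamma\eta^2\lambda\frac{|\nabla w|^2}{w^2}\le4\gamma\lambda|\nabla\eta|^2 .
$$

Thus $\mu_t\le\lambda(C_1-2\gamma\mu/w)+C_1$ at that point, where also $\lambda\ge\mu$. It follows that if $w\le M(t)$ on the support of $\eta$, and

$$
\gamma\Lambda\ge C_1M,\qquad\Lambda'>C_1-\gamma\Lambda^2/M,\tag{2.4}
$$

then the inequality $\mu<\Lambda(t)$ is preserved in time.

First take $\eta=1$ on $B_{3R}$, $M$ constant, and $\Lambda=K(1+(t-T/4)^{-1})$ with $K$ large. This gives $D^2w^\varepsilon\ge-CI$ in $B_{3R}\times[T/2,\infty)$. By (2.2), $w^\varepsilon_t\ge-C$ there.

If $u(\cdot,T)\equiv0$, integration in time gives $w^\varepsilon\le C_2(\tau+\delta)$ in $B_{3R}\times[T/2,T]$, where $\delta=\sup w^\varepsilon(\cdot,T)\to0$ as $\varepsilon\to0$. Now take $\eta$ supported in $B_{3R}$ and equal to $1$ on $B_{2R}$, and put

$$
M=C_2(\tau+\delta),\qquad\Lambda=\frac{K}{|\ln(\tau+\delta)|}.
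$$

For $K$ large, independently of $\delta\le1/4$, condition (2.4) holds and $\mu<\Lambda$ at $\tau=\min(T/2,1/4)$. Letting $\varepsilon\to0$ and using (2.2), we obtain the first two inequalities in (2.3). The third follows by integrating the second up to $T$. ∎

Now let $T$ be the extinction time and $x_0$ an ordinary extinction point. Put $a_0=a(x_0)$. Balls $B_r$ are centred at $x_0$, and $R$ is so small that $B_{5R}\subset\Omega$ and $a\ge a_0/2$ in $B_{5R}$. The variable $s$ is always large, and constants may also depend on a lower bound for $a_0$. We write $\tau_1,s_1$ for the values of $\tau,s$ at a time $t_1$.

**Lemma 2.3.** *Let $x_1\in B_R$, $m\ge0$, $K\ge1$, and let $s_1$ be large in terms of $K$. If $w(x,t_1)\le m+K|x-x_1|^2/s_1$ for $|x-x_1|\le1/s_1$, then*

$$
w(x_1,t)\le\big(m-(a(x_1)-CK/s_1)(t-t_1)\big)_+,\qquad t_1\le t\le T .
$$

*Proof.* Let $m(t)$ denote the right-hand side, and put $\bar w=m(t)+K|x-x_1|^2/s_1+\varepsilon$. In the ball $|x-x_1|<1/s_1$ we have

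$$
\Delta\bar w+\gamma|\nabla\bar w|^2/\bar w\le(2N+4\gamma)K/s_1,\qquad a\ge a(x_1)-C/s_1 .
$$

So $\bar w$ is a supersolution for a suitable $C$ in $m(t)$. On the boundary of the ball, $\bar w\ge s_1^{-3}\ge w$ by (2.3). Compare and let $\varepsilon\to0$. ∎

We introduce the similarity variables $y=(x-x_0)/\sqrt\tau$ and $W(y,s)=w/(a_0\tau)$.

**Lemma 2.4.** *For $x\in B_{2R}$ we have $|W-1|\le C(1+|y|^2)/s$.*

*Proof.* Fix $t$. By (2.3), $w\le M:=\tau(a_0+C/s)$ in $B_{6/s}$. The function $f=M-w$ is nonnegative there and satisfies $D^2f\le(C/s)I$. Hence, for $x,x'\in B_{2/s}$,

$$
f(x')\le f(x')+f(2x-x')\le2f(x)+\frac Cs|x-x'|^2.\tag{2.5}
$$

Taking $x'=x_0$, we find that for all $x_1$ near $x_0$ and $|x-x_1|\le1/s$,

$$
w(x,t)\le M-\tfrac12f(x_0)+\frac Cs|x_1-x_0|^2+\frac Cs|x-x_1|^2 .
$$

If $f(x_0)>C'\tau/s$ with $C'$ large enough, Lemma 2.3 shows that $w$ vanishes in a neighbourhood of $(x_0,T)$. This is impossible, so $f(x_0)\le C'\tau/s$.

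Now (2.5) with $x=x_0$ proves the lemma in $B_{2/s}$. Outside this ball $|y|^2\ge s$, and the boundedness of $W$ suffices. ∎

Let $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$ and $\mathcal H=L^2(\rho\,dy)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. The operator $L=\Delta-\frac12y\cdot\nabla$ is self-adjoint in $\mathcal H$. Its eigenvalues are $-j/2$, $j\ge0$, and its eigenfunctions are the Hermite polynomials of degree $j$. Let $\Pi_j$ be the spectral projections. The range of $\Pi_2$ consists of the functions $Q_A=y\cdot Ay-2\operatorname{tr}A$ with $A$ symmetric. Diagonalizing $A$, one finds

$$
\Pi_2(Q_A^2)=8Q_{A^2},\qquad\Pi_1\big((\nu\cdot y)Q_A\big)=4A\nu\cdot y.\tag{2.6}
$$

Put $U=W^{1+\gamma}$ and $v=(U-1)\chi(x)$, where $\chi$ is a cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$.

**Lemma 2.5.** *There is an orthogonal projection $P$ such that*

$$
\Big\|v+\frac{Q_P}{4qs}\Big\|=O(s^{-3/2}),\qquad s(W-1)\to-\frac{Q_P}{4\gamma}\quad\text{locally uniformly in }y .
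$$

*Proof.* Equation (1.1) becomes $U_s=LU+(1+\gamma)(U-(a/a_0)U^q)$. The function $W$ is bounded and uniformly semiconvex in $y$, so $\nabla_yU$ is bounded for $x\in B_R$. By Lemma 2.4,

$$
v_s=(L+1)v+\frac q2v^2+O\big((1+|y|)^6s^{-3}\big),\qquad|v|\le C(1+|y|^2)/s .
$$

In particular $\|v_s-(L+1)v\|\le Cs^{-2}$. Integrate the components $j=0,1$ backward from infinity and the components $j\ge3$ forward. This gives

$$
\|v-\Pi_2v\|\le Cs^{-2}.\tag{2.7}
$$

Write $\Pi_2v=-Q_{A(s)}/(4qs)$, so that $A$ is bounded. By (2.7) and the pointwise bound on $v$, we have $\Pi_2(v^2)=\Pi_2((\Pi_2v)^2)+O(s^{-3})$. Hence (2.6) yields

$$
sA'=A-A^2+O(1/s).\tag{2.8}
$$

The ordered eigenvalues of $A$ are locally Lipschitz and satisfy the scalar version of (2.8) almost everywhere. Being bounded, each of them tends to $0$ or $1$. Linearizing at these two values in the variable $\ln s$, we see that the rate is at least $s^{-1/2}$. Thus $A-A^2=O(s^{-1/2})$, and (2.8) gives $A=P+O(s^{-1/2})$ with $P^2=P$.

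This proves the first assertion. The functions $s(W-1)$ are locally bounded and semiconvex, uniformly in $s$, and hence equicontinuous. Since $W-1=(1-q)v+O(v^2)$ locally, the second assertion follows. ∎

*Proof of Theorem 1.2.* Note that $d(t)^2=4\gamma\tau s$. Fix $\kappa,\varepsilon>0$, and let $x=x_0+d(t)\xi$ with $|\xi|\le\kappa$. For a small $\delta>0$ define $t_1<t$ by $\tau_1=\delta\tau s$, so that $s_1/s\to1$. Below, $t$ is close to $T$ in terms of $\kappa,\varepsilon,\delta$, and the constants do not depend on $\delta$. By Lemma 2.5, for $x'=x_0+d(t)\xi'$ with $|\xi'|\le\kappa+1$,

$$
w(x',t_1)=a_0(\tau_1-\tau|P\xi'|^2)+O(\delta\tau).\tag{2.9}
$$

Integrating the second inequality in (2.3) from $t_1$ to $t$, we get

$$
w(x,t)\ge a_0\tau(1-|P\xi|^2)-C\delta\tau .
$$

For the upper bound put $m=a_0(\tau_1-\tau|P\xi|^2)+\varepsilon\tau+C\delta\tau$. If $|\xi'-\xi|\le c\varepsilon$, with $c=c(\kappa)$ small, then $w(x',t_1)\le m$ by (2.9). At the other points with $|x'-x|\le1/s_1$, (2.3) gives $w(x',t_1)\le a_0\tau_1+C\delta\tau$. At those points $K|x'-x|^2/s_1\ge a_0\kappa^2\tau$ if $K=K(\kappa,\varepsilon)$ is large. So Lemma 2.3 applies with $x_1=x$, and gives

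$$
w(x,t')\le\big(a_0\tau(1-|P\xi|^2)+\varepsilon\tau+CK\delta\tau\big)_+\qquad\text{for }t\le t'\le T.\tag{2.10}
$$

Choosing $\delta$ small in terms of $\varepsilon$ proves the convergence of $\mathcal U$.

Let $P=I$ and $\varepsilon'>0$. By (2.10), if $t$ is close to $T$ and $|x-x_0|=(1+\varepsilon')d(t)$, then $u(x,t')=0$ for all $t'\ge t$. Since $d(t)$ decreases continuously to zero, this gives the outer inclusion in the definition of a round point, in a fixed neighbourhood of $x_0$. The inner inclusion follows from the convergence of $\mathcal U$. Conversely, a round point has $P=I$, because the limit profile determines $P$. ∎

We turn to perturbations. Fix $\alpha$ in either case of Theorem 1.1, and let $w$ be the corresponding solution, with $T<\infty$. For smooth $g$ with $\|g_\alpha+g\|_\infty<1$, let $w[g]$ be the solution obtained on replacing $g_\alpha$ by $g_\alpha+g$. In both cases $(a,w_0)$ depends affinely on $g$. By Lemma 2.1, $w[g]$ is convex and nondecreasing in $g$.

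The linearized problem is

$$
\zeta_t-\Delta\zeta+qau^{q-1}\zeta=hu^q\ \text{ in }D,\qquad\zeta=0\ \text{ off }D,\tag{2.11}
$$

for continuous $\zeta$, with the Neumann condition at the points of $D$ lying over $\partial\Omega$. The maximum principle gives uniqueness. It also shows that $|\zeta|$ is at most the solution of the heat equation with source $|h|u^q$ and the absolute value of the same datum.

**Lemma 2.6.** *There is a linear map $g\mapsto z^g$, from $C^\infty(\overline\Omega)$ to functions on $D$, such that $|z^g|\le C\|g\|_\infty$, $z^g\ge0$ when $g\ge0$, and*

$$
w[g]\ge w+z^g\quad\text{in }D.\tag{2.12}
$$

*The function $\zeta^g=u^qz^g$ solves (2.11). In case (i), $h=a_*g$ and $\zeta^g(\cdot,0)=0$. In case (ii), $h=0$ and $\zeta^g(\cdot,0)=u_0^qu_*^{1-q}g/(1-q)$.*

*Proof.* By Lemma 2.1, the quotients $(w[\delta g]-w)/\delta$ are bounded by $C\|g\|_\infty$ and decrease to a limit $z^g$ as $\delta\downarrow0$. Convexity gives (2.12). The equation is smooth locally in $D$. Hence $\zeta^g$, which is the limit of the difference quotients of $u$, satisfies the linearized equation there, with the stated boundary and initial conditions. Since $|\zeta^g|\le Cu^q$, its extension by zero is continuous. Linearity in $g$ follows from uniqueness for (2.11). ∎

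Let $x_0$ be an ordinary extinction point. For a solution $\zeta$ of (2.11) put

$$
Z(y,s)=\big((1-q)a_0\tau\big)^{-\gamma}\zeta(x,t)\quad\text{for }x\in B_R,
$$

and $Z=0$ for other $x$. If $\zeta=\zeta^g$, then $Z=W^\gamma z^g$ is bounded. In the part of $D$ over $B_R$,

$$
Z_s=LZ+VZ+e^{-s}hW^\gamma,\qquad V=\gamma\Big(1-\frac{a}{a_0W}\Big).
$$

By (2.3), $V\le C/s$ throughout this region. If $c$ is small, Lemmas 2.4 and 2.5 show that, on the set $1+|y|^2\le cs$,

$$
|V|\le C\,\frac{1+|y|^2}{s},\qquad V=-\frac{Q_P}{4s}+O(s^{-3/2})\ \text{ in }L^2(\rho\,dy).\tag{2.13}
$$

Let $Y$ be the Ornstein–Uhlenbeck process with generator $L$. For $s\le s'$ put

$$
\Xi=\exp\int_0^{s'-s}V(Y_r,s'-r)\,dr
$$

if the path $(Y_r,s'-r)$ stays in the above region, and $\Xi=0$ otherwise. Define

$$
S(s',s)f(y)=\mathbb E_y\big[f(Y_{s'-s})\,\Xi\big],\qquad S_n=S(n+1,n).
$$

This is the propagator of the homogeneous equation with zero boundary values. Its adjoint in $\mathcal H$ has the same form with time reversed. If $s'-s\le2$ and $\Upsilon=1+\max_r|Y_r|^2$, then

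$$
0\le\Xi\le C,\qquad|\Xi-1|\le C\Upsilon/s.\tag{2.14}
$$

The second bound follows from (2.13) when $\Upsilon\le cs$, and from the first bound otherwise.

We use two forms of Nelson's hypercontractivity theorem [N]. For the stationary process, and $p=1+e^{-1/2}<2$,

$$
\mathbb E|f_1(Y_0)f_2(Y_1)|\le\|f_1\|_{L^p(\rho)}\|f_2\|_{L^p(\rho)},\qquad\|e^{2L}f\|_{L^4(\rho)}\le\|f\|.\tag{2.15}
$$

We let $P$ act on linear functions by $P(\nu\cdot y)=P\nu\cdot y$.

**Lemma 2.7.** *In the operator norm of $\mathcal H$,*

$$
S_n=e^L+O(1/n),\qquad\Pi_0S_n\Pi_0=\Pi_0+O(n^{-3/2}),
$$

$$
\Pi_1S_n\Pi_1=e^{-1/2}(I-P/n)\Pi_1+O(n^{-3/2}).
$$

*Proof.* For the stationary process,

$$
\langle(S_n-e^L)f_2,f_1\rangle=\mathbb E\big[f_1(Y_0)f_2(Y_1)(\Xi-1)\big],
$$

and $\Upsilon$ has exponential tails. Use (2.14), Hölder's inequality with exponent $2/p$, and (2.15) applied to $|f_1|^{2/p}$ and $|f_2|^{2/p}$. This bounds the expectation by $C\|f_1\|\|f_2\|/n$.

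Now let $f_1,f_2$ be unit vectors in the range of $\Pi_j$, $j\in\{0,1\}$. Let $\bar V$ equal $V$ for $1+|y|^2\le cn$ and vanish elsewhere. Then

$$
\Xi-1=\int_0^1\bar V(Y_r,n+1-r)\,dr+O(\Upsilon^2/n^2).
$$

By the Markov property and reversibility, $\mathbb E[f_1(Y_0)f_2(Y_1)\mid Y_r]=e^{-j/2}(f_1f_2)(Y_r)$. By (2.13), the expectation therefore equals

$$
-\frac{e^{-j/2}}{4n}\langle Q_Pf_2,f_1\rangle+O(n^{-3/2}).
$$

We conclude with $\langle Q_P,1\rangle=0$ and (2.6). ∎

Consider one of the following choices:

$$
j=0,\ f=1;\qquad\text{or}\qquad j=1,\ f=\nu\cdot y,\ \ |\nu|=1,\ \ P\nu=0 .
$$

Lemma A.1 provides $\phi_n\in\mathcal H$ with $\phi_n=e^{j/2}S_n^*\phi_{n+1}$ and $\phi_n\to f$. Put $\phi(s)=e^{j(n-s)/2}S(n,s)^*\phi_n$, which does not depend on the integer $n\ge s$. Mehler's formula gives $\mathbb E_y\psi(Y_r)^2\le Ce^{|y|^2/4}\|\psi\|^2$ for $r\ge1$. Choosing $n-s\in[1,2)$ and using the Cauchy–Schwarz inequality with (2.14), we obtain

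$$
|\phi(y,s)|\le Ce^{|y|^2/8},\qquad\phi(\cdot,s)\to f\quad\text{locally uniformly as }s\to\infty.\tag{2.16}
$$

For a bounded solution $\zeta$ of (2.11), the Feynman–Kac formula reads

$$
Z(n+1)=S_nZ(n)+\int_n^{n+1}S(n+1,s)\big[e^{-s}hW^\gamma\big]ds+E_n .
$$

The free boundary contributes nothing, since $\zeta$ vanishes on it. The term $E_n$ comes from paths which reach $\partial B_R$. In the original variables these are Brownian paths of duration at most $e^{-n}$. Hence $\|E_n\|$ is at most $C\exp(-ce^n)$ times the supremum of $|\zeta|$ on $\partial B_R$ during that time interval.

Multiply by $e^{j(n+1)/2}\phi_{n+1}$ and sum. We find that the following limit exists and satisfies

$$
\lim_{i\to\infty}e^{ji/2}\langle Z(i),\phi_i\rangle
=e^{jn/2}\langle Z(n),\phi_n\rangle+\int_{B_R}h\,\Phi\,dx+\mathcal E_n.\tag{2.17}
$$

Here

$$
\Phi(x)=\int_0^{e^{-n}}\tau^{-(N+j)/2}(W^\gamma\phi\rho)(y,s)\,d\tau,\qquad
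|\mathcal E_n|\le\varepsilon_n\sup_{\partial B_R\times[T-e^{-n},T)}|\zeta|,
$$

and $\varepsilon_n\to0$. Denote the limit by $\ell(\zeta)$ if $j=0$ and by $\ell_\nu(\zeta)$ if $j=1$. We abbreviate $\ell(\zeta^g)$ to $\ell(g)$, and similarly for $\ell_\nu$. Both functionals are bounded by $C\|g\|_\infty$, and

$$
\|Z(s)\|=o(e^{-s/2})\quad\Longrightarrow\quad\ell(\zeta)=\ell_\nu(\zeta)=0.\tag{2.18}
$$

If there is a second ordinary extinction point, we take $R$ so small that the balls of radius $5R$ about the two points are disjoint. We denote by $\tilde\ell$ the functional with $j=0$ at the second point.

**Lemma 2.8.** *Suppose that we are in case (i), or in case (ii) with $u_t\le0$. Then $\ell(g_1)>0$. As functionals of $g$, the pair $\ell,\ell_\nu$ is linearly independent whenever $\ell_\nu$ is defined, and the pair $\ell,\tilde\ell$ is linearly independent whenever $\tilde\ell$ is defined.*

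*Proof. Case (i).* Fix $n$. Let $x=x_0+r\omega$ with $|\omega|=1$, and substitute $\tau=r^2\sigma$ in $\Phi$. Since $N\ge2$, (2.16) and dominated convergence give, for $j=1$,

$$
\Phi=r^{1-N}\big(c\,\nu\cdot\omega+o(1)\big)\qquad\text{as }r\to0 .
$$

For $j=0$ and $N\ge3$ we get in the same way $\Phi\sim c\,r^{2-N}$. For $j=0$ and $N=2$, the range $\tau<r^2$ gives a bounded contribution, and the remaining range gives $\Phi\sim c\ln(1/r)$.

Take a smooth $h_r\ge0$ of integral one, supported in the ball of radius $r/4$ about $x_0+r\nu$. If $P=I$, use any unit vector here. Since $a_*(x_0)>0$, we have $h_r=a_*g$ for a smooth $g$. By domination with the heat equation, the $L^1(\Omega)$ norm of $\zeta^g(\cdot,t)$ is bounded independently of $r$. So is the supremum of $\zeta^g$ on the spheres of radius $R$ about the two points. As $\phi\rho$ is bounded, (2.17) shows that, as $r\to0$,

$$
\ell\to+\infty,\qquad\ell=o(r^{1-N}),\qquad\ell_\nu\ge c\,r^{1-N},\qquad\tilde\ell=O(1).
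$$

Thus $\ell\ne0$ and the pair $\ell,\ell_\nu$ is independent. Using also the same test at the second point, we see that the pair $\ell,\tilde\ell$ is independent.

*Case (ii).* Suppose that a linear combination of the functionals vanishes on all $\zeta^g$. Let $\psi\in C_c^\infty(\mathbb R^N)$, and let $\zeta_n$ solve (2.11) with $h=0$ for $t\ge T-e^{-n}$, starting from $Z(n)=\psi$ and from zero outside $B_R$. For large $n$ this datum is supported where $u>0$.

By Lemma A.2, the datum is an $L^2$-limit of the values of functions $\zeta^g$ at the same time. By domination with the heat equation, the convergence is uniform for $t\ge T-e^{-n-1}$. Hence, by (2.17), the combination vanishes on $\zeta_n$. But (2.17) also gives, as $n\to\infty$,

$$
\ell(\zeta_n)\to\langle\psi,1\rangle,\qquad e^{-n/2}\ell_\nu(\zeta_n)\to\langle\psi,\nu\cdot y\rangle,\qquad\tilde\ell(\zeta_n)\to0 .
$$

Since $\psi$ is arbitrary and the two points can be interchanged, the combination is trivial.

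In both cases $Z$ is bounded for $\zeta=\zeta^g$, so $\ell(g)=\lim\langle Z(n),1\rangle$. Thus $\ell$ is a nonzero positive functional, and it is strictly positive on the constant $g_1$. ∎

*Proof of Theorem 1.1.* Let $T(\alpha)$ be the extinction time. The set $\{T\le t\}$ is the set where $w(\cdot,t)\equiv0$. By Lemma 2.1 it is closed and convex, and $T$ is nondecreasing in $\alpha_1$.

Suppose that there is an ordinary extinction point, and in case (ii) that $u_t\le0$. We claim that $T$ has a positive lower right derivative with respect to $\alpha_1$. Since $\lim\langle Z(n),1\rangle=\ell(g_1)>0$ for $\zeta=\zeta^{g_1}$, there are points $(x_n,t_n)\in D$ with

$$
x_n\in B_R,\qquad t_n\to T,\qquad z^{g_1}(x_n,t_n)\ge c .
$$

By (2.12), $w[\delta g_1](x_n,t_n)\ge c\delta$ for small $\delta>0$. By Lemma 2.2, $\partial_tw[\delta g_1]\ge-C$ in $B_R$. So $w[\delta g_1]$ is not extinct before time $T+c\delta/C$, and the claim follows.

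Apply Lemma A.3 in each plane $(\alpha_1,\alpha_i)$, $i\ge2$, and use Fubini's theorem. Outside a null set of $\alpha$, whenever the supposition above holds, there are numbers $p_i,C_i$ such that

$$
w\big[\delta(g_i+p_ig_1)-C_i\delta^2g_1\big](\cdot,T)\equiv0\qquad\text{for all small }|\delta|.\tag{2.19}
$$

Fix such an $\alpha$, an index $i$, and **any** ordinary extinction point $x_0$. Put $z=z^{g_i+p_ig_1}$. Lemma 2.2 applies to the solution in (2.19) with constants independent of $\delta$, and its potential is $a+O(\delta)$. Combining (2.3) with (2.12), we get in the part of $D$ over $B_R$

$$
w+\delta z-C\delta^2\le\tau\big(a+C|\delta|+C/s\big).
$$

By Lemma 2.4, $w\ge a\tau-C\tau(1+|y|^2)/s$. Choosing $\delta=\pm\sqrt{\tau/s}$ gives

$$
|z|\le C\sqrt{\tau/s}\,(1+|y|^2).
$$

Hence $\|Z(s)\|\le Cs^{-1/2}e^{-s/2}$. By (2.18), all the functionals $\ell$ and $\ell_\nu$, at all ordinary extinction points, vanish on every function $g_i+p_ig_1$.

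Suppose that there were two ordinary points, or that $P\ne I$ at one of them. Lemma 2.8 would give two independent functionals. A nontrivial combination of them vanishes on $g_1$, hence on every $g_i$. By $(A_3)$ and continuity it vanishes on every $g$, which is a contradiction. So there is only one ordinary point, and $P=I$ there. By Theorem 1.2 this point is round. ∎

## 3. Stability of round extinction and size of the extinction set

Here we prove Theorem 1.3. Now $T<\infty$, the extinction set is nonempty, and all its points are ordinary. The constants in Lemma 2.4, (2.7) and (2.8) are uniform with respect to the point, and locally uniform with respect to $(a,u_0)$ in $C^2\times C$.

*Proof of Theorem 1.3(a).* Density follows from Theorem 1.1, because $\sum\|g_i\|_{C^k}$ can be made arbitrarily small for any given $k$. For the statement about the data, note that the inequality $\Delta u_0<au_0^q$ persists under small perturbations and implies $u_t\le0$.

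To prove openness, let $u$ have a single extinction point $x_0$, which is round, and let $(a_i,u_{0,i})\to(a,u_0)$. By Lemma 2.1, $w_i\to w$ uniformly on bounded time intervals, so $\liminf T_i\ge T$. Comparison with a spatially constant solution gives

$$
T_i\le T+\|w_i(\cdot,T)\|_\infty/\min a_i .
$$

Thus $T_i\to T$.

Let $x_i$ be any extinction point of $u_i$. By Lemma 2.4, $w_i(x_i,T_i-\tau)\ge c\tau$ for all small $\tau$, uniformly in $i$. So every limit point of $(x_i)$ is an extinction point of $u$, and $x_i\to x_0$. The matrices of Lemma 2.5 therefore satisfy $A_i(s)\to A(s)$ for each fixed $s$.

By (2.8), for each small $\varepsilon$ there is $s_\varepsilon$, independent of $i$, after which an eigenvalue cannot leave $[1-\varepsilon,1+\varepsilon]$. Since $A(s)\to I$, we conclude that

$$
A_i(s)\to I\quad\text{as }i\to\infty\text{ and }s\to\infty\text{ jointly}.\tag{3.1}
$$

In particular, all extinction points of $u_i$ are round for large $i$.

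Suppose that along a subsequence $u_i$ has two different extinction points $x_i,x_i'$. Put $s_i=-2\ln|x_i-x_i'|\to\infty$, and assume that $(x_i'-x_i)/|x_i'-x_i|\to\nu$. By (2.7) and (3.1), at each of the two centres the function $s_iv_i(\cdot,s_i)$ tends to $-Q_I/(4q)$. The two normalizing factors differ by a factor $1+O(e^{-s_i/2})$. Hence $Q_I(y+\nu)=Q_I(y)$ for all $y$, which is false. ∎

For part (b) we lift $u$ to $\mathbb R^N$ and put $v=U-1$, without a cutoff. This function is bounded on the whole time interval $0\le t<T$, and

$$
v_s=(L+1)v+bv,\qquad|b|\le C|v| .
$$

Thus $|v(s)|\le Ce^{2L}|v(s-2)|$, and (2.15) gives

$$
\|v(s)\|_{L^4(\rho)}\le C\|v(s-2)\|,\qquad\|bv(s)\|\le C\|v(s-2)\|^2.\tag{3.2}
$$

**Lemma 3.1.** *At each extinction point there is a nonzero eigenfunction $H$ of $L$ such that $v(s)/\|v(s)\|\to H$ in $\mathcal H$. Moreover, $\|v(s-2)\|\le C\|v(s)\|$ for large $s$.*

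*Proof.* If $P\ne0$, this follows from Lemma 2.5. Let $P=0$, so that $\|v\|=O(s^{-3/2})$, and put $\bar v(s)=\sup_{s'\ge s}\|v(s')\|$. Integrating the components $j\le2$ backward and the others forward, and using (3.2), we get

$$
\bar v(s+2)\le(e^{-1}+Cs^{-1/2})\,\bar v(s-2).
$$

So $v$ decays exponentially. Let $\mu$ be the supremum of its exponential decay rates.

If $\mu<\infty$, then $\|bv\|=O(e^{-3\mu s/2})$. By Duhamel's formula, $v$ is a finite sum of terms $e^{(1-j/2)s}H_j$, with $H_j$ in the range of $\Pi_j$, plus a remainder of decay rate larger than $\mu$. Some $H_j$ is nonzero, and the first such term proves the lemma.

To exclude $\mu=\infty$ we use Poon's frequency $\mathcal N=\|\nabla v\|^2/\|v\|^2$, see [P]. Since $u_0$ is not constant, $v\ne0$ for small $t>0$. As long as $v\ne0$,

$$
\mathcal N'=-\frac{2\|(L+\mathcal N)v\|^2+2\langle(L+\mathcal N)v,bv\rangle}{\|v\|^2}\le\frac{\|bv\|^2}{2\|v\|^2},\qquad(\ln\|v\|)'\ge-\mathcal N-C .
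$$

As $b$ is bounded, $v$ never vanishes. For large $s$ we have $\mathcal N\le Cs$, and so $\|v(s-2)\|\le e^{Cs}\|v(s)\|$. By (3.2), $\|bv\|/\|v\|\le e^{Cs}\|v\|$. If $\mu=\infty$, this is square integrable, so $\mathcal N$ is bounded. Then $\|v\|\ge e^{-Cs}$, a contradiction. ∎

*Proof of Theorem 1.3(b).* We have $|b|\le C\min(1,(1+|y|^2)/s)$. The first part of the proof of Lemma 2.7 therefore gives

$$
\|v(s+1)-e^{L+1}v(s)\|\le C\|v(s)\|/s ,
$$

uniformly over all extinction points. Fix $K\ge1$. For $s\ge s(K)$, this estimate shows that the inequality $\|v-\Pi_0v\|\le K\|\Pi_0v\|$ passes from $s$ to $s+1$, while $\|\Pi_0v\|$ at least doubles. Since $v$ is bounded, it follows that

$$
|\langle v(s),1\rangle|=o(\|v(s)\|)\quad\text{uniformly over all extinction points}.\tag{3.3}
$$

Let extinction points $x_i\ne x_0$ tend to $x_0$, with $\nu_i=(x_i-x_0)/|x_i-x_0|\to\nu$. Put $s_i=-2\ln|x_i-x_0|$. If $v$ is centred at $x_0$, then the function centred at $x_i$ is $v(y+\nu_i,s_i)$. By the Cauchy–Schwarz inequality, (3.2) and Lemma 3.1, its norm is at most $C\|v(s_i)\|$. Apply (3.3) to it, divide by $\|v(s_i)\|$ and pass to the limit:

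$$
p(\nu):=\int H(y+\nu)\rho(y)\,dy=0 .
$$

The Gaussian average of a shifted Hermite polynomial is its leading homogeneous part. So $p$ is a nonzero homogeneous polynomial. Choose a direction in which $p\ne0$. A sufficiently thin and short double cone about this direction, with vertex $x_0$, contains no other extinction point.

We may choose the axis, aperture and height of the cone from a fixed countable family. Sort the extinction points according to these parameters, and divide each class into pieces of diameter less than the height. Each piece lies on a Lipschitz graph over the hyperplane orthogonal to the axis. ∎

## 4. Appendix

The first lemma is a discrete version of Levinson's theorem on asymptotic integration.

**Lemma A.1.** *Let the operators $S_n$ satisfy the estimates of Lemma 2.7. Let $j=0$ and $f=1$, or $j=1$ and $f=\nu\cdot y$ with $P\nu=0$. Then for some $n_0$ there are $\phi_n\in\mathcal H$, $n\ge n_0$, with $\phi_n=e^{j/2}S_n^*\phi_{n+1}$ and $\phi_n\to f$.*

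*Proof.* Write $e^{j/2}S_n^*=G+R_n$, where $G=e^{L+j/2}$ and $\|R_n\|\le C/n$. Put $P_0=0$ and $P_1=P\Pi_1$. Then $P_jf=0$ and $\Pi_jR_n\Pi_j=-P_j/n+O(n^{-3/2})$.

Let $\Pi_<$ and $\Pi_>$ project onto the degrees below and above $j$. The recurrence holds for $\phi_n=f+\psi_n$ provided that

$$
\Pi_>\psi_n=\sum_{i\ge n}G^{i-n}\Pi_>R_i\phi_{i+1},\qquad
\Pi_<\psi_n=-\sum_{n_0\le i<n}G^{i-n}\Pi_<R_i\phi_{i+1},
$$

$$
\Pi_j\psi_n=\sum_{i\ge n}\ \prod_{l=n}^{i-1}\Big(I-\frac{P_j}{l}\Big)\Big(\Pi_jR_i+\frac{P_j}{i}\Big)\phi_{i+1}.
$$

Use the norm $|\psi|_*=\sup_n\big(\|\Pi_j\psi_n\|+n^{1/2}\|(I-\Pi_j)\psi_n\|\big)$. In the first two sums the powers of $G$ have norm at most $e^{-|i-n|/2}$, so these sums are bounded by $Cn^{-1}(1+|\psi|_*)$. In the third sum the products have norm at most one, and the terms are bounded by $Ci^{-3/2}(1+|\psi|_*)$.

The same estimates show that the linear part of this affine system has norm $O(n_0^{-1/2})$. For large $n_0$ the system therefore has a solution, and $\|\psi_n\|=O(n^{-1/2})$. ∎

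The next lemma uses the logarithmic convexity method of [AN]. Put $D_t=\{x:u(x,t)>0\}$.

**Lemma A.2.** *Let $u_0>0$, $u_t\le0$ and $0<t_1<T$. Every $f\in C_c(D_{t_1})$ is the value at $t_1$ of a bounded solution of (2.11) with $h=0$ on $[t_1,T)$. In case (ii) of Theorem 1.1, the functions $\zeta^g(\cdot,t_1)$, $g\in C^\infty(\overline\Omega)$, are dense in $L^2(D_{t_1})$.*

*Proof.* Let $V_\varepsilon=qa(u+\varepsilon)^{q-1}$. Let $\mathcal S_\varepsilon(t,t')$ be the Neumann propagator of $\zeta_t=\Delta\zeta-V_\varepsilon\zeta$ in the whole of $\Omega$. The function $(u+\varepsilon)^q$ is a supersolution, because it is a concave function of $u$ and

$$
(\partial_t-\Delta+V_\varepsilon)(u+\varepsilon)^q\ge V_\varepsilon\big((u+\varepsilon)^q-u^q\big)\ge0 .
$$

So if $f$ is continuous and $|f|\le Cu(\cdot,t')^q$, then $|\mathcal S_\varepsilon(t,t')f|\le C(u+\varepsilon)^q$. By local regularity and uniqueness, these functions converge as $\varepsilon\to0$ to the solution $\mathcal S(t,t')f$ of (2.11) with $h=0$. This proves the first assertion.

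Let $\phi\in L^2(D_{t_1})$ be orthogonal to all $\zeta^g(\cdot,t_1)$. Extend it by zero and put $\phi_\varepsilon(t)=\mathcal S_\varepsilon(t_1,t)^*\phi$. Since $V_\varepsilon$ increases as $\varepsilon\downarrow0$, monotone convergence, applied to the positive and negative parts of $\phi$, shows that $\phi_\varepsilon(0)$ converges in $L^2(\Omega)$. The limit is orthogonal to all $\zeta^g(\cdot,0)$. These are dense in $L^2(\Omega)$, so the limit is zero.

Write $\mathcal A=-\Delta+V_\varepsilon$, so that $\phi_\varepsilon'=\mathcal A\phi_\varepsilon$. With norms and scalar products in $L^2(\Omega)$, put

$$
\mathcal Q=(\ln\|\phi_\varepsilon\|)'=\frac{\langle\mathcal A\phi_\varepsilon,\phi_\varepsilon\rangle}{\|\phi_\varepsilon\|^2}.
$$

Since $u_t\le0$, we have $\partial_tV_\varepsilon\ge0$, and therefore

$$
\|\phi_\varepsilon\|^2\mathcal Q'=2\|(\mathcal A-\mathcal Q)\phi_\varepsilon\|^2+\langle\partial_tV_\varepsilon\,\phi_\varepsilon,\phi_\varepsilon\rangle\ge0 .
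$$

Thus $\|\phi_\varepsilon(t)\|\le\|\phi_\varepsilon(0)\|^{1-t/t_1}\|\phi\|^{t/t_1}\to0$ for $t<t_1$. Hence $\langle\phi,\mathcal S(t_1,t)f\rangle=0$ for all $f\in C_c(D_{t_1})$. Letting $t\uparrow t_1$ gives $\phi=0$. ∎

**Lemma A.3.** *Let $T:(-1,1)^2\to[0,\infty]$ be lower semicontinuous, nondecreasing in the first variable, and have convex sublevel sets. Consider the points $(\sigma,\eta)$ at which $T$ is finite and has a positive lower right derivative in $\sigma$. At almost every such point there are $p,C$ such that*

$$
T(\sigma+p\delta-C\delta^2,\eta+\delta)\le T(\sigma,\eta)\qquad\text{for all small }|\delta| .
$$

*Proof.* For each $t$, the function $F_t(\eta)=\sup\{\sigma:T(\sigma,\eta)\le t\}$ is concave on the interval where this set is nonempty. Call $(t,\eta)$ bad if $\eta$ is an endpoint of that interval, or if it is an interior point and

$$
\limsup_{\delta\to0}\ \delta^{-2}\big(2F_t(\eta)-F_t(\eta+\delta)-F_t(\eta-\delta)\big)=\infty .
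$$

The suprema and the upper limit may be taken over rational values, so the bad pairs form a Borel set. This remains true when $T$ depends measurably on further parameters, as in the proof of Theorem 1.1.

A concave function is twice differentiable almost everywhere. So for each $t$ the bad values of $\eta$ form a null set. By Fubini's theorem, for almost every $\eta$ the bad values of $t$ form a null set.

Fix such an $\eta$. Each $\sigma$ under consideration belongs to one of the sets

$$
\Sigma_k=\{\sigma:T(\sigma,\eta)<\infty,\ \ T(\sigma+\delta,\eta)\ge T(\sigma,\eta)+\delta/k\ \text{ for }0<\delta<1/k\}.
$$

On each part of $\Sigma_k$ of diameter less than $1/k$, the function $T(\cdot,\eta)$ has a Lipschitz inverse. Hence $t=T(\sigma,\eta)$ is not bad for almost every $\sigma$ under consideration.

At such a point $\sigma=F_t(\eta)$. Let $p$ be a supergradient of $F_t$ at $\eta$. For small $|\delta|$,

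$$
F_t(\eta+\delta)\ge2\sigma-F_t(\eta-\delta)-C\delta^2\ge\sigma+p\delta-C\delta^2 .
$$

The assertion follows after increasing $C$. ∎
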